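\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sat}{{\rm sat}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The rate of convergence of Amao multiplicities]{The rate at which Amao multiplicities converge to epsilon multiplicity}
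\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error in the volume = multiplicity formula for the epsilon multiplicity of an ideal in any Noetherian local ring of dimension at least two. The error at the $m$-th step is either $O(1/m^2)$ or of exact order $1/m$. A valuative condition in codimension one on the blowup of the ideal decides which case occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring $(R,m_R)$ of dimension $d$, and write $J^{\sat}=J:m_R^\infty$. Ulrich and Validashti \cite{UV} attach to $I$ the epsilon multiplicity
$$
\epsilon(I)=\limsup_{n\to\infty}\frac{\ell_R((I^n)^{\sat}/I^n)}{n^d/d!}.
$$
This number need not be rational \cite{CHST}. On the other hand, if $K\subset L$ are ideals and $L/K$ has finite length, then the Amao multiplicity \cite{Am}
$$
a(K,L)=\lim_{k\to\infty}\frac{\ell_R(L^k/K^k)}{k^d/d!}
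$$
is an integer. Cutkosky and Landsittel show in Theorem 1.1 \cite{CL} that
\begin{equation}\label{limit}
\epsilon(I)=\lim_{m\to\infty}\frac{a(I^m,(I^m)^{\sat})}{m^d}
\end{equation}
when $R$ is analytically unramified. This is an analogue of the volume = multiplicity formula of \cite{ELS}, \cite{M}, \cite{LM} and \cite{C1}. Landsittel \cite{L} extends (\ref{limit}) to the case where the nilradical of $\widehat R$ has dimension less than $d$. Cutkosky \cite{C2} proves (\ref{limit}) in every Noetherian local ring, and shows that the limsup defining $\epsilon(I)$ is always a limit. Related formulas are studied by Sarkar \cite{Sa}.

The proofs of (\ref{limit}) give no estimate of the error. In this paper we show that the error can behave in just two ways, and we give the criterion which separates them.

The criterion requires some notation. Assume that $d\ge2$. Nothing in (\ref{limit}) changes under completion, so suppose that $R$ is complete. Let $\mathcal P$ be the set of primes $P$ with $\dim R/P=d$ and $I\not\subset P$, and let $\tilde R$ be the product of the normalizations of the rings $R/P$ for $P\in\mathcal P$. With a bar denoting integral closure, put
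$$
\cR=R[It],\qquad B=\bigoplus_{n\ge0}\overline{I^n\tilde R}\,t^n,\qquad
S=\bigoplus_{n\ge0}\big(\overline{I^n\tilde R}\big)^{\sat}t^n .
$$
Thus $\Proj B$ is the normalization of the union of the $d$-dimensional components of the blowup $\Proj\cR$.

Call a homogeneous prime $\q$ of $B$ \emph{horizontal} if it has height at most one and contains neither $m_R$ nor $It$. Let $\kappa(\q)$ be the quotient field of $B/\q$, and let $K(\q)$ be its subfield of elements of degree zero. The same notation is used for primes of $\cR$. Each element of $S$ is multiplied into $B$ by a power of $m_R$, so it has a residue in $\kappa(\q)$.

A \emph{divisorial valuation at} $\q$ is a real valuation $w$ of $K(\q)$, nonnegative on $R$ and positive on $m_R$, whose residue field has transcendence degree $d-1-\hgt\q$ over $R/m_R$. Choose $\tau\in It\setminus\q$ such that $w$ is nonnegative on $It/\tau$. For $f\in\kappa(\q)$ homogeneous of degree $n$, set $w(f)=w(f/\tau^n)$. We apply $w$ to homogeneous elements of $S$ through their residues, and the value of a module is the least value of its elements. Define
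$$
\gamma(w)=\inf_{n\ge1}\frac{w(S_n)}{n}.
$$

\begin{definition}
The ideal $I$ is \emph{balanced} if $\gamma(w)=\gamma(w')$ whenever $w$ and $w'$ are divisorial valuations at horizontal primes $\q$ and $\q'$ of height one, $\q$ and $\q'$ contract to the same prime $\p$ of $\cR$, and $w$ and $w'$ agree on $K(\p)$. The case $\q=\q'$ is allowed. If $R$ is not complete, $I$ is called balanced when $I\widehat R$ is.
\end{definition}

This is a condition along the finitely many horizontal divisors at which the reduced blowup is not normal.

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring of dimension $d\ge2$ and let $I\subset R$ be an ideal. There are constants $c,C>0$ such that the following hold for all $m\ge1$.
\begin{enumerate}
\item If $I$ is balanced, then
$$
0\le\epsilon(I)-\frac{a(I^m,(I^m)^{\sat})}{m^d}\le\frac{C}{m^2}.
$$
\item If $I$ is not balanced, then
$$
\frac cm\le\epsilon(I)-\frac{a(I^m,(I^m)^{\sat})}{m^d}\le\frac Cm.
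$$
\end{enumerate}
\end{theorem}

In particular, an error which is $o(1/m)$ along some subsequence is $O(1/m^2)$ along the whole sequence. Many familiar ideals are balanced.

\begin{corollary}\label{cor}
The error in (\ref{limit}) is $O(1/m^2)$ if $I$ is a monomial ideal in a power series ring in $d\ge2$ variables over a field. The same holds if $R$ is excellent of dimension $d\ge2$ and the blowup of $I$ is normal outside the closed fiber. In particular, if $R$ is also regular and $P\ne m_R$ is a prime such that $R/P$ has an isolated singularity, then
$$
a(P^m,P^{(m)})=\epsilon(P)m^d+O(m^{d-2}).
$$
\end{corollary}

In a normal ring, taking integral closures gives the faster rate for every ideal.

\begin{theorem}\label{closure}
If $I$ is an ideal in an excellent normal local domain of dimension $d\ge2$, then
$$
a\big(\overline{I^m},(\overline{I^m})^{\sat}\big)=\epsilon(I)m^d+O(m^{d-2}).
$$
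\end{theorem}

These results are proven in Section \ref{SecRate}. The examples of Section \ref{SecEx} show that Theorem \ref{main} is sharp. For every $d\ge2$ there are ideals which are not balanced, and there are balanced ideals for which the exponent $2$ cannot be raised. For $d\ge3$ both occur in regular rings. Moreover, part (2) cannot be strengthened to an asymptotic equality: in an example of characteristic two, $m$ times the error has no limit. We do not know whether this limit always exists in equal characteristic zero.

The proof has two parts. Sections \ref{SecCM}--\ref{SecVal} compare the values of $(I^m)^{\sat}$ with $m\gamma(w)$, uniformly in $m$ and $w$. The model for this is the uniform approximation theorem of Ein, Lazarsfeld and Smith \cite{ELS}. Big Cohen--Macaulay algebras take the place of multiplier ideals, as in the work of Ma and Schwede \cite{MS}. Section \ref{SecMT} converts the comparison into estimates of lengths. Approximation on the components of the blowup gains one factor $1/m$, and approximation on its horizontal divisors gains a second. The second gain is in the spirit of the orthogonality estimate for Fujita approximations in \cite{BDPP}. The lower bound comes from counting values of a rank two valuation, as in the method of Okounkov bodies \cite{LM}.

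\section{Big Cohen--Macaulay algebras and linear maps}\label{SecCM}

An algebra $\mathcal C$ over a local ring $T$ is big Cohen--Macaulay if $m_T\mathcal C\ne\mathcal C$ and every system of parameters of $T$ is a regular sequence on $\mathcal C$. If $T$ is a finite extension of a regular local ring $A$, then $\mathcal C$ is flat over $A$ (see \cite{HH}). Hence every $A$-linear map from a finite $A$-module to $\mathcal C$ factors through a finite free $A$-module. We use the following known results.

\begin{theorem}\label{known}
Let $T$ be a complete Noetherian local domain.
\begin{enumerate}
\item (Hochster and Huneke \cite{HH}, Andr\'e \cite{An}) Every local homomorphism $T\to T'$ of complete Noetherian local domains extends to a homomorphism from some big Cohen--Macaulay $T$-algebra to some big Cohen--Macaulay $T'$-algebra.
\item (Hochster, 2.4 and 5.10 \cite{Ho}) If $\mathcal C$ is a big Cohen--Macaulay $T$-algebra, then $\fa\mathcal C\cap T\subset\overline{\fa}$ for all ideals $\fa$.
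\item (Cohen, Gabber \cite{GO}) $T$ is a finite, generically \'etale extension of a complete regular local ring.
\item (Huneke, Theorem 4.13 \cite{Hu}) There is $e\ge1$ such that $\overline{\fa^e}\subset\fa$ for all ideals $\fa$ of $T$.
\end{enumerate}
\end{theorem}

The next statement is a relative of the strong direct summand theorem (see \cite{HeM}). The essential point is that $g$ does not depend on $T'$.

\begin{proposition}\label{maps}
Let $T$ be a complete normal local domain and $\q$ a prime of height at most one. There is $g\in T\setminus\q$ with the following property. Let $T'$ be a domain which is a finite extension of $T$, let $\q'$ be a prime of $T'$ over $\q$, and let
$$
\Phi=\{\phi\in\Hom_T(T',T)\mid\phi(\q')\subset\q\}.
$$
\begin{enumerate}
\item For each $y\in T'$, the class of $gy$ in $T'/\q'$ is integral over the ideal generated by the classes of the $\phi(y)$ with $\phi\in\Phi$.
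\item Some $\phi\in\Phi$ satisfies $\phi(1)\equiv g\bmod\q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make two choices which depend only on $T$ and $\q$. Let $D=T/\q$ and take $A_1\subset D$ as in Theorem \ref{known}(3). Clearing denominators in the separability idempotent gives an element $\sum x_i\otimes y_i$ of $D\otimes_{A_1}D$ which is killed by all $x\otimes1-1\otimes x$ and has $g_1:=\sum x_iy_i\ne0$.

Next let $T$ be a finite extension of a complete regular local ring $A$. Then $\q\cap A=zA$, where $z=0$ if $\q=0$. The $T$-module
$$
\omega=\{\mu\in\Hom_A(T,A)\mid\mu(\q)\subset zA\}
$$
is torsion free of rank one. Since $T_\q$ is a discrete valuation ring or a field, there are $\theta\in\omega$ and $a\in T\setminus\q$ with $a\omega\subset T\theta$. The reduction map $\omega\to\Hom_A(D,A/zA)$ becomes surjective after localizing at the prime $zA$, because $T$ becomes free there. Its target is a nonzero torsion free $D$-module. So the reduction $\bar\theta$ of $\theta$ is not zero.

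Now let $T'$ and $\q'$ be given, and put $D'=T'/\q'$. Take big Cohen--Macaulay algebras $\mathcal C\to\mathcal C'$ over $T'\to D'$. Factor $T'\to\mathcal C$ through a finite free $A$-module $F$. Let $N\subset\mathcal C'$ be the $D$-submodule generated by the image of $F$. It contains the image of $T'$. Since $N$ is finite over $A_1$ and $\mathcal C'$ is flat over $A_1$, there are finitely many $A_1$-linear maps $\psi_j^0:N\to A_1$ and elements $c_j\in\mathcal C'$ with $u=\sum_j\psi_j^0(u)c_j$ for all $u\in N$. The maps
$$
\psi_j:N\to D,\qquad\psi_j(u)=\sum_ix_i\psi_j^0(y_iu)
$$
are $D$-linear, and $g_1u=\sum_j\psi_j(u)c_j$.

Let $\chi_j:T'\to D$ be the composition of $T'\to N$ with $\psi_j$. It is $T$-linear and kills $\q'$. The map $\bar\theta\circ\chi_j:T'\to A/zA$ factors through $F$, so it lifts to an $A$-linear map $\mu_j:T'\to A$. For $y\in T'$, the functional $x\mapsto\mu_j(xy)$ on $T$ lies in $\omega$ and reduces to $\chi_j(y)\bar\theta$. Write $a$ times this functional as $\phi_j(y)\theta$. Then $\phi_j:T'\to T$ is $T$-linear and reduces to $a\chi_j$ modulo $\q$. Thus $\phi_j\in\Phi$, and
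$$
ag_1y=\sum_j\phi_j(y)c_j\quad\mbox{in }\mathcal C'.
$$
By Theorem \ref{known}(2), assertion (1) holds for any lift $g$ of $ag_1$.

The classes of the $\phi(1)$ with $\phi\in\Phi$ form an ideal $\fa$ of $D$. Taking $y=1$ shows that $g\in\overline{\fa D'}\cap D=\overline{\fa}$. So $g^e\in\fa$, where $e$ is given by Theorem \ref{known}(4) for $D$. Both assertions hold after replacing $g$ with $g^e$.
\end{proof}

\section{Lifting from the normalization}\label{SecLift}

The purpose of this section is to deal with nilpotents, embedded components and the conductor. Let $T$ be a complete Noetherian local ring and fix an ideal $\n$ of $T$. Call a subset of a $T$-module $M$ \emph{bounded} if it lies in $M_0:_M\n^\infty$ for some finitely generated submodule $M_0$. Boundedness is preserved by finite sums, by finite products in a $T$-algebra, by images under linear maps, and by preimages under injective linear maps.

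\begin{lemma}\label{sections}
Let $\fr$ be a prime of $T$ and let $E$ be a nonzero Artinian quotient of $T_\fr$, with residue field $\kappa$.
\begin{enumerate}
\item If $\kappa$ has characteristic $p>0$, then for all large powers $q$ of $p$ the map $\kappa\to E$, $\bar f\mapsto f^q$, is well defined and preserves bounded sets.
\item Suppose that $\kappa$ has characteristic zero, and let $A\subset T$ be a subring such that $A\to T/\fr$ is finite and injective. Then the unique $A$-algebra section $\sigma:\kappa\to E$ preserves bounded sets.
\end{enumerate}
\end{lemma}

A subring as in (2) always exists, by the Cohen structure theorem. The section exists and is unique by Hensel's lemma.

\begin{proof}
In any ring, if an ideal $\mathfrak j$ contains $p$, then
\begin{equation}\label{power}
f\equiv f'\bmod\mathfrak j\quad\mbox{implies}\quad f^{p^e}\equiv (f')^{p^e}\bmod\mathfrak j^{e+1}.
\end{equation}
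So the map in (1) is well defined. If $x^N\bar f\in g^{-1}(T/\fr)$ with $g\notin\fr$, then $x^{Nq}f^q$ is in the image of $g^{-q}T$. This proves (1).

A finitely generated $T$-submodule $M$ of $\kappa$ is finite over $A$, so $\sigma(M)$ generates a finite $T$-submodule $M'$ of $E$. For $x\in\n$ write $x=\sigma(\bar x)+\eta$ in $E$, where $\eta^r=0$. The module $M'$ is stable under $\sigma(\bar x)$, hence also under $\eta$. If $x^Nf\in M$, the binomial theorem gives $x^{N+r}\sigma(f)\in M'$. This proves (2).
\end{proof}

\begin{proposition}\label{lifting}
Let $\p$ be a prime of $T$ of height at most one such that $T\to T_\p$ is injective. Let $\tilde T$ be the normalization of $T_{\rm red}$, and let $\Sigma\subset\tilde T_\p$ be bounded. Suppose that each $s\in\Sigma$ is congruent, modulo the Jacobson radical of $\tilde T_\p$, to an element $u(s)$ of the residue field of $T_\p$. Then there are $q\ge1$ and a bounded subset of $T_\p$ which contains a lift of $u(s)^q$ for every $s\in\Sigma$.
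\end{proposition}

\begin{proof}
The set of all $u(s)$ is bounded. So Lemma \ref{sections} settles the case $\hgt\p=0$. Suppose that $\hgt\p=1$, and let $E=\prod T_P$, where $P$ runs over the minimal primes of $T$. The kernel of $T_\p\to E$ has finite length, so we can fix $L\ge1$ such that
$$
T_\p\to E\times T_\p/\p^LT_\p
$$
is injective. It suffices to find lifts $F(s)\in T_\p$ of $u(s)^q$ whose images in each of these two factors form a bounded set.

\emph{First suppose that $T_\p$ has residue characteristic $p>0$.} For each $P$ such that $T/P$ has characteristic zero, fix a section $\sigma_P$ into $T_P$ as in Lemma \ref{sections}(2). Choose a finite $T_\p$-subalgebra $E_0\subset E$ which is a product of subalgebras of the $T_P$, has image $\tilde T_\p$ in $E_{\rm red}$, and contains the image of $\tilde T$ under each $\sigma_P$. For $g\in T\setminus\p$, the element $\sigma_P(\bar g)$ differs from $g$ by a nilpotent, so it is a unit in its factor of $E_0$. Hence each $s\in\Sigma$ has a lift $s'\in E_0$ which equals $\sigma_P(s)$ in the factors of characteristic zero.

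Let $u'\in T_\p$ lift $u(s)$. Then $s'\equiv u'$ modulo the Jacobson radical $\mathfrak j$ of $E_0$. The cokernel of $T_\p\to E_0$ has finite length, so a power of $\mathfrak j$ lies in the image of $\p^LT_\p$. Let $q$ be a large power of $p$, independent of $s$. By (\ref{power}), there is $F(s)\in(u')^q+\p^LT_\p$ whose image in $E$ is $(s')^q$. Both sets of images are bounded by Lemma \ref{sections}.

\emph{Now suppose that $T_\p$ has residue characteristic zero.} We take $q=1$. All minimal primes of $T$ lie in $\p$, so $T$ is equidimensional. If $T$ has mixed characteristic $(0,p)$, then $p\notin\p$ is a nonzerodivisor. Choose $z\in\p$ outside the minimal primes of $T$ and, in mixed characteristic, outside those of $pT$. By the Cohen structure theorem, $T$ is finite over a subring $A=A_0[[z]]$ with $A_0$ complete regular. The map $A_0\to T/\p$ is finite and injective, and $E=T_\p[1/z]$. Let $\lambda:E_{\rm red}\to E$ be the $A$-algebra section. It preserves bounded sets by Lemma \ref{sections}.

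The derivation $\xi=z\,\partial/\partial z$ of $A$ extends uniquely to $E_{\rm red}$. It maps each finite $A$-submodule into a finite $A$-submodule, and
$$
x^{N+1}\xi(f)=x\,\xi(x^Nf)-N\xi(x)x^Nf .
$$
Letting $x$ run over generators of $\n$, we see that $\xi$ preserves bounded sets.

Let $K_0$ be the quotient field of $A_0$. The completion $T^*$ of $T_\p$ is finite over $K_0[[z]]$. Let $u^*\in T^*$ be the unique lift of $u(s)$ which is a root of a separable polynomial over $K_0$. The ring $\tilde T\otimes_TT^*$ is a product of rings $\kappa_i[[\pi_i]]$, where $\kappa_i$ is finite over $K_0$ and $z=c_i\pi_i^{e_i}$ with $c_i\in\kappa_i$. By uniqueness, $\xi$ acts on this factor as $e_i^{-1}\pi_i\,\partial/\partial\pi_i$. The constant term of $s$ in each factor is the image of $u^*$.

The ring $T^*$ is a direct factor of $T\otimes_AK_0[[z]]$, and idempotents lift uniquely modulo nilpotents. So $\lambda$ extends to a $K_0[[z]]$-algebra section
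$$
\lambda:E_{\rm red}\otimes_TT^*\to T^*[1/z].
$$
It takes the image of $u^*$ to $u^*$, since a root of a separable polynomial lifts uniquely. It takes the finite $K_0[[z]]$-module $\tilde T\otimes_TT^*$ into $z^{-c}T^*$ for some $c\ge0$.

Choose $\rho\in\mathbb Q[X]$ with $\rho(0)=1$ and $\rho(j/e_i)=0$ for all $i$ and $0<j<e_i(L+c)$. Then $\rho(\xi)s\equiv u^*$ modulo $z^{L+c}(\tilde T\otimes_TT^*)$. Therefore $\lambda(\rho(\xi)s)-u^*$ lies in the image of $z^LT^*$. By faithful flatness of $T^*$ over $T_\p$, there is $F(s)\in T_\p$ which is congruent to $u^*$ modulo $z^L$ and has image $\lambda(\rho(\xi)s)$ in $E$. The images in $E$ are bounded because $\xi$ and $\lambda$ preserve bounded sets. The images in $T_\p/\p^LT_\p$ are bounded by Lemma \ref{sections}(2), applied to $A_0$.
\end{proof}

\section{Saturated powers and valuations}\label{SecVal}

In this section and the next, $R$ is complete, $d\ge2$, and the notation of the introduction is in force. Put $J_m=(I^m)^{\sat}$. The ring $B$ is finite over $\cR$. It is a product of normal domains of dimension $d+1$, one for each $P\in\mathcal P$. Since $m_R\tilde R[t]$ has height at least two, $S$ consists of all elements of the total quotient ring of $B$ which are multiplied into $B$ by a power of $m_R$. Equivalently,
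\begin{equation}\label{krull}
S=\{f\mid\ord_\q f\ge0\mbox{ for all height one primes }\q\not\supset m_R\mbox{ of }B\}.
\end{equation}

Swanson's Theorem 3.4 \cite{Sw} implies that for an ideal $K$ of a Noetherian local ring $A$ there is $c_0\ge1$ with $m_A^{c_0n}(K^n)^{\sat}\subset K^n$ for all $n$. Apply this in each factor of $\tilde R$ to $K=\overline{I^e\tilde R}$, with $e$ chosen so that all powers of $K$ are integrally closed. For $f\in S_n$ and $x\in m_R^{c_0}$ we get $(x^nf)^e\in B$. Hence
\begin{equation}\label{swanson}
x^nS_n\subset B_n\quad\mbox{for all }n\mbox{ and all }x\in m_R^{c_0}.
\end{equation}
A divisorial valuation $w$ is nonnegative on the homogeneous elements of $B$. So $-w(x)\le\gamma(w)\le0$ for $x\in m_R^{c_0}$.

Call a sequence $\mathcal L=\{L_m\}$ of ideals of $\tilde R$ \emph{admissible} if $I^m\tilde Rt^m\subset L_mt^m\subset S_m$ and $IL_m\subset L_{m+1}$ for all $m$. Then $w(L_mt^m)$ is nonincreasing in $m$. The two examples we need are
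$$
\mathcal J=\{J_m\tilde R\}\quad\mbox{and}\quad\mathcal S=\big\{\big(\overline{I^m\tilde R}\big)^{\sat}\big\}.
$$
We say that $\mathcal L$ is \emph{uniform at} a horizontal prime $\q$ if there is a homogeneous $h\in B\setminus\q$, of degree $c\ge1$, such that
\begin{equation}\label{uniform}
w(L_{m+c}t^{m+c})\le m\gamma(w)+w(h)
\end{equation}
for all $m\ge0$ and all divisorial valuations $w$ at $\q$. Any homogeneous multiple of $h$ outside $\q$ then has the same property.

\begin{lemma}\label{integral}
Suppose that (\ref{uniform}) holds, and let $m>c$ and $k\ge1$. Let $f\in\kappa(\q)$ be homogeneous of degree $j$, where $0\le j\le(m-c)k$. Suppose that $m_R^Nf$ is integral over $B/\q$ for some $N$, and that $w(f)\ge j\gamma(w)$ for all divisorial valuations $w$ at $\q$. Then $h^kf$ is integral over the image of $B[L_mt^m]$ in $\kappa(\q)$.
\end{lemma}

The last two hypotheses hold for the residue of any element of $S_j$.

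\begin{proof}
The normalization of this image is a domain of finite type over $R$. Let $\nu$ be the valuation of one of its height one primes. We must show that $\nu(h^kf)\ge0$. This is clear if the prime does not contain $m_R$.

Otherwise the dimension formula shows that the residue field of $\nu$ has transcendence degree $d-\hgt\q$ over $R/m_R$. For the restriction $w$ of $\nu$ to $K(\q)$, the corresponding degree is at least $d-1-\hgt\q$, and equality holds by the dimension inequality. So $w$ is divisorial. On homogeneous elements of degree $n$ we have $\nu=w+n\nu(\tau)$. Put $\theta=\gamma(w)+\nu(\tau)$. Then $\nu(f)\ge j\theta$, and (\ref{uniform}) gives
$$
0\le\nu(L_mt^m)\le(m-c)\theta+\nu(h).
$$
If $\theta\ge0$ we are done. If $\theta<0$, then $\nu(h^kf)\ge k\nu(h)+(m-c)k\theta\ge0$.
\end{proof}

We will complete $\cR$ and the factors of $B$ at their homogeneous maximal ideals. Since $R$ is complete, this replaces the direct sum of the graded pieces with their direct product. A homogeneous prime $\q$ extends to the prime $\hat\q=\prod\q_n$, which has the same height. The completed factors of $B$ are normal by excellence.

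\begin{proposition}\label{normal}
Let $\q$ be a horizontal prime and let $W$ be the image of $S$ in $\kappa(\q)$.
\begin{enumerate}
\item $\mathcal S$ is uniform at $\q$.
\item There is a homogeneous $h\in B\setminus\q$ such that $hf\in W$ for every homogeneous $f\in\kappa(\q)$ which is integral over $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pass to the factor of $B$ to which $\q$ belongs. Let $T=\prod B_n$, and let $g$ be given by Proposition \ref{maps} for $\hat\q$. Let $g_c$, of degree $c$, be a homogeneous component of $g$ outside $\q$. Fix $x\in m_R^{c_0}\setminus\q$. We extend maps $\phi:T'\to T$ linearly to the quotient fields. If $m_R^Ny\subset T'$, then $m_R^N\phi(y)\subset T$, so
\begin{equation}\label{components}
\phi(y)=\sum_{j\ge0}s_j\quad\mbox{with }s_j\in S_j.
\end{equation}

(1) Fix $m$ and $w$. Put $\gamma=\gamma(w)$ and $\mu=w(g_cx^{c+1})>0$. The rule
$$
v\Big(\sum b_j\Big)=\min_j\{w(b_j)+j(\mu-\gamma)\}
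$$
defines a valuation which is nonnegative on $T/\hat\q$. Choose $n\ge1$ and $f\in S_n$, with nonzero residue, such that $mw(f)/n\le m\gamma+w(x)$. Let $y$ be an $n$-th root of $f^m$, and let $T'$ be the normalization of $T$ in the field generated by $y$. Then $m_R^Ny\subset T'$ for some $N$. Also $y/t^m\in T'$, because its $n$-th power lies in $\tilde R$. So $\phi(y)\in t^mT$, and only terms with $j\ge m$ occur in (\ref{components}).

Take a prime $\q'$ over $\hat\q$ and extend $v$ to $T'/\q'$. Since $-\gamma\le w(x)$,
$$
v(gy)\le w(g_c)+cw(x)+c\mu+w(x)+m\mu=(m+c+1)\mu.
$$
Proposition \ref{maps}(1), applied to $x^Ny$, gives $\phi$ with $v(\phi(y))\le v(gy)$. Thus for some $j\ge m$,
$$
(w(S_j)-j\gamma)+j\mu\le(m+c+1)\mu.
$$
The term in parentheses is nonnegative, so $j\le m+c+1$. As $\gamma\le0$, it follows that
$$
w(S_{m+c+1})\le w(S_j)\le m\gamma+(c+1)\mu.
$$
So any homogeneous multiple of $(g_cx^{c+1})^{c+1}$ outside $\q$, of degree at least $c+1$, satisfies (\ref{uniform}).

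(2) Lift an equation of integral dependence for $f$ to a monic polynomial over $S$. Let $T'$ be the normalization of $T$ in a splitting field of this polynomial, and let $\q'$ lie over $\hat\q$. Each root is multiplied into $T'$ by a power of $m_R$, and some root $y$ has residue $f$ at $\q'$. Take $\phi$ as in Proposition \ref{maps}(2). It induces a $T/\hat\q$-linear map $T'/\q'\to T/\hat\q$, so the residue of $\phi(y)$ is $f\phi(1)=gf$. Comparing homogeneous components in (\ref{components}) gives $g_cf\in W$.
\end{proof}

Now let $\p$ be the contraction to $\cR$ of a horizontal prime $\q$. Then $\dim\cR/\p=d+1-\hgt\q$. It follows that $\hgt\p=\hgt\q$, and that all minimal primes of $\cR$ inside $\p$ come from $\mathcal P$. The primes $\q=\q_1,\ldots,\q_r$ of $B$ over $\p$ are horizontal of the same height.

\begin{proposition}\label{descent}
There are $q\ge1$ and a homogeneous $h\in\cR\setminus\p$ with the following property. Suppose that a homogeneous element of $S$ has the same residue $u\in\kappa(\p)$ at all of $\q_1,\ldots,\q_r$. Then $hu^q$ is the residue of a homogeneous element of $\bigoplus J_nt^n$.
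\end{proposition}

\begin{proof}
Let $\widehat\cR=\prod I^nt^n$ and let $T$ be its image in $\widehat\cR_{\hat\p}$. The normalization of $T_{\rm red}$ is a product of completed factors of $B$, and its primes over $\hat\p$ are the $\hat\q_i$. The image of $S$ is bounded with respect to $\n=m_RT$. By Proposition \ref{lifting}, there are $q$ and $g\in\widehat\cR\setminus\hat\p$ such that every $u^q$ as in the statement has a lift $F\in\widehat\cR_{\hat\p}$ with $m_R^NgF\subset T$ for some $N$.

Let $g'\notin\hat\p$ annihilate the kernel of $\widehat\cR\to T$. Multiplication by $g'$ defines a map $T\to\widehat\cR$. We obtain an $R$-linear map $m_R^N\to\widehat\cR$ which is multiplication by $g'gu^q$ modulo $\hat\p$. Let $h_0\notin\p$ be a homogeneous component of $g'g$, and project to degree $n=\deg(h_0u^q)$. This gives a map $m_R^N\to I^n$, and hence a section $\varphi$ of the sheaf of $I^n$ on the punctured spectrum $U$ of $R$. The residue of $\varphi t^n$ is $h_0u^q$.

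Let $H$ be the largest submodule of $R$ of dimension at most one. The ring $R/H$ has no associated prime of dimension at most one, so $H^1_{m_R}(R/H)$ has finite length by local duality. Let $b\in m_R\setminus\p$ annihilate it. Then there is $f\in R$ such that $f-b\varphi$ is a section of the sheaf of $H$ on $U$. Choose $c$ such that $I^cH$ vanishes at the finitely many points of $U\cap V(I)\cap{\rm Supp}\,H$, and choose $b'\in I^c$ with $b't^c\notin\p$. At every point of $U\cap V(I)$ we have $b'f=b'b\varphi$. Hence $b'f\in J_{n+c}$. Since $d\ge2$, the image of $H$ in $\tilde R$ is zero. So $b'ft^{n+c}$ has residue $hu^q$, where $h=bb't^ch_0$.
\end{proof}

\begin{theorem}\label{approx}
The sequence $\mathcal J$ is uniform at every minimal prime of $B$. If $I$ is balanced, then $\mathcal J$ is uniform at every horizontal prime.
\end{theorem}

\begin{proof}
Keep the notation $\p$ and $\q=\q_1,\ldots,\q_r$. If $\q$ is minimal, then $r=1$ and $K(\q)=K(\p)$. So in both cases, for divisorial valuations $w$ at the $\q_i$, the number $\gamma(w)$ depends only on the restriction of $w$ to $K(\p)$. For each $i$, choose $h_i$ which serves in both parts of Proposition \ref{normal} at $\q_i$. Let $e=[K(\q):K(\p)]$.

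Let $n\ge1$ and $s\in S_n$. Let $Z^e+c_1Z^{e-1}+\cdots+c_e$ be the characteristic polynomial over $\kappa(\p)$ of the residue of $s$ at $\q$. The coefficient $c_j$ is homogeneous of degree $jn$, and $m_R^Nc_j$ is integral over $\cR/\p$ for large $N$.

Let $w_i$ be a divisorial valuation at $\q_i$, extended to an algebraic closure of $K(\q_i)$. Each root of the polynomial has value $w'(s)$ for some valuation $w'$ of $K(\q)$ which agrees with $w_i$ on $K(\p)$. The field extensions are finite, so $w'$ is divisorial, and $w'(s)\ge n\gamma(w')=n\gamma(w_i)$. Thus $w_i(c_j)\ge jn\gamma(w_i)$.

Put $u=c_j^{e!/j}$, which has degree $e!\,n$. Apply Lemma \ref{integral} to $\mathcal S$ at $\q_i$, with $k=1$ and $m=e!\,n+\deg h_i$. It shows that $h_iu$ is integral over the image of $S$ in $\kappa(\q_i)$. By Proposition \ref{normal}(2), $h_i^2u$ lies in that image.

Choose homogeneous $b_i\in B\setminus\q_i$ lying in all $\q_l$ with $l\ne i$. Since $B/\q_i$ is finite over $\cR/\p$, there is a homogeneous $h_0\in\cR\setminus\p$ which is a multiple of $b_ih_i^2$ modulo $\q_i$ for every $i$. Adding the resulting lifts, we see that $h_0u$ is the common residue at $\q_1,\ldots,\q_r$ of a homogeneous element of $S$. By Proposition \ref{descent}, there are $q$ and a homogeneous $h'\in\cR\setminus\p$, independent of $n$, $s$ and $j$, such that $h'u^q$ is the residue of an element of $J_{n'}t^{n'}$. Here $n'=Mn+\deg h'$ and $M=q\cdot e!$.

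Given a divisorial valuation $w$ at $\q$, choose $s$ with $w(s)=w(S_n)$. The characteristic equation shows that $w(c_j)\le jw(s)$ for some $j$. Hence
$$
w(J_{n'}t^{n'})\le w(h')+Mw(S_n).
$$
Given $m\ge0$, take $n=\lceil m/M\rceil+\deg h_1$. By Proposition \ref{normal}(1), the right side is at most $m\gamma(w)+w(h'h_1^M)$. Also $n'\le m+M+\deg(h'h_1^M)$. So (\ref{uniform}) holds with $h=h'h_1^M\tau_0^M$ for any fixed $\tau_0\in It\setminus\q$.
\end{proof}

\section{The main technical theorems}\label{SecMT}

Let $F$ be a finite graded $\cR$-module of dimension at most $e$, where $e\ge1$. Then $H^0_{m_R}(F)$ is a finite module over a standard graded algebra over an Artinian ring. Therefore
\begin{equation}\label{count}
\ell_R(H^0_{m_R}(F)_n)\mbox{ is a polynomial of degree at most }e-1\mbox{ for }n\gg0.
\end{equation}

Fix $P\in\mathcal P$. In the proofs of this section, $\tilde R$, $B$, $S$ and $L_m$ stand for their factors belonging to $P$. For an admissible sequence $\mathcal L$, computing in these factors, define
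$$
\Delta_P(\mathcal L,m)=\limsup_{k\to\infty}\frac{\ell_R\big(S_{mk}/\overline{L_m^k}\,t^{mk}\big)}{k^d/d!}.
$$
This is finite, since (\ref{count}) for $\bigoplus\overline{I^n\tilde R}/\overline{I^{n+1}\tilde R}$ gives $\ell_R(S_n/B_n)=O(n^d)$.

\begin{theorem}\label{upper}
If an admissible sequence $\mathcal L$ is uniform at the minimal primes of $B$, then $\Delta_P(\mathcal L,m)=O(m^{d-1})$. If it is uniform at all horizontal primes, then $\Delta_P(\mathcal L,m)=O(m^{d-2})$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. Put $n=mk$, $N_n=\overline{L_m^k}\,t^n$ and $Q=S_n/N_n$. The module $N_n$ is the degree $n$ part of the normalization of $B[L_mt^m]$. Below, $C$ denotes constants independent of $m$ and $k$, and $C_m$ denotes constants independent of $k$.

Let $h=gt^c$ satisfy (\ref{uniform}) at the zero ideal, where $0\ne g\in\tilde R$. Lemma \ref{integral} gives $h^kS_{n-ck}\subset N_n$. Since $S_n\subset t^{ck}S_{n-ck}$, the element $g^k$ kills $Q$. Hence
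\begin{equation}\label{first}
\ell_R(Q)\le k\,\ell_R(Q/gQ).
\end{equation}
Put $H(n)=\ell_R(S_n/(B_n+gS_n))$. The kernel and the cokernel of $g$ on $S_n/B_n$ have the same length, so
$$
H(n)=\ell_R((B_n\cap gS_n)/gB_n)=\ell_R(H^0_{m_R}(B/gB)_n).
$$
By (\ref{count}), $H(n)$ is eventually a polynomial of degree at most $d-1$. As $\ell_R(Q/gQ)\le H(n)$, we get $\ell_R(Q)\le Ckn^{d-1}$. This proves the first assertion.

For the second, list as $\q_1,\ldots,\q_r$ the height one primes $\q$ of $B$ which contain $g$ but not $m_R$, each repeated $\ord_\q g$ times. They are horizontal, because the only height one prime containing $It$ is $B_+$, and $g\notin B_+$. Define ideals of $S$ by
$$
\fd_i=\{f\in S\mid\ord_\q f\ge\#\{j\le i\mid\q_j=\q\}\mbox{ for all listed }\q\}.
$$
Then $\fd_0=S$, and $\fd_r=gS$ by (\ref{krull}). Let $E^i=\fd_{i-1}/\fd_i$. This is a torsion free module over the image of $S$ in $\kappa(\q_i)$. Let $F^i\subset E^i$ be the image of $\fd_{i-1}\cap B$, which is a finite $B/\q_i$-module. Let $G^i_n\subset E^i_n$ be the image of $\fd_{i-1}\cap N_n$. Filtering by the $\fd_i$ gives
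\begin{equation}\label{filter}
H(n)=\sum_i\ell_R(E^i_n/F^i_n),\qquad
\ell_R(Q/gQ)=H(n)-\sum_i\ell_R(G^i_n/F^i_n).
\end{equation}

Choose a homogeneous $\zeta_i\in(\fd_{i-1}\cap B)\setminus\fd_i$. It generates $\fd_{i-1}\cap B$ locally at $\q_i$. So there is a homogeneous $b_i\in B\setminus\q_i$ with $b_i(\fd_{i-1}\cap B)\subset\zeta_iB$, and then $b_i\fd_{i-1}\subset\zeta_iS$. Let $h_i$ satisfy (\ref{uniform}) at $\q_i$. We may assume that all $h_i$ have the same degree $c_1<m$. Finally, choose a homogeneous $a_i\in B\setminus\q_i$ whose residue lies in the conductor of the image of $B[L_mt^m]$ in $\kappa(\q_i)$. Of these elements, only $a_i$ depends on $m$, and none depends on $k$. We may assume that all $a_ib_i$ have the same degree $c_2=c_2(m)$.

Put $\theta_i=a_ib_ih_i^k$ and $n'=n-c_1k-c_2$, where $k$ is large. We claim that $\theta_iE^i_{n'}\subset G^i_n$. If $f\in\fd_{i-1}$ has degree $n'$, then $b_if=\zeta_is$ with $s\in S$ of degree at most $(m-c_1)k$. By Lemma \ref{integral} and the choice of $a_i$, the element $a_ih_i^ks$ has the same residue at $\q_i$ as an element $s'\in B[L_mt^m]$ of the same degree. Thus $\theta_if\equiv\zeta_is'$ modulo $\fd_i$, and $\zeta_is'\in\fd_{i-1}\cap N_n$. This proves the claim.

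The kernel of $\theta_i:E^i_{n'}/F^i_{n'}\to G^i_n/F^i_n$ embeds in $H^0_{m_R}(F^i/\theta_iF^i)_n$. The module $F^i/\theta_iF^i$ has a filtration whose factors are $F^i/a_ib_iF^i$ and $k$ copies of $F^i/h_iF^i$ with degrees raised. These have dimension at most $d-1$. By (\ref{count}), the kernel has length at most $(Ck+C_m)n^{d-2}$. Summing over $i$ and using (\ref{filter}) in degrees $n$ and $n'$, we obtain
$$
\ell_R(Q/gQ)\le H(n)-H(n')+(Ck+C_m)n^{d-2}.
$$
Since $H$ is eventually a polynomial of degree at most $d-1$, we also have $H(n)-H(n')\le(Ck+C_m)n^{d-2}$ for large $k$. Now (\ref{first}) gives
$$
\ell_R(Q)\le(Ck^2+C_mk)(mk)^{d-2}.
$$
Dividing by $k^d$ and letting $k\to\infty$ proves the second assertion.
\end{proof}

\begin{theorem}\label{lower}
If $I$ is not balanced, then there are $P\in\mathcal P$ and $c>0$ such that $\Delta_P(\mathcal J,m)\ge cm^{d-1}$ for all $m\ge1$.
\end{theorem}

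\begin{proof}
Take divisorial valuations $w$ at $\q$ and $w'$ at $\q'$ which agree on $K(\p)$ and satisfy $\gamma(w)<\gamma':=\gamma(w')$. An element of $J_mt^m$ has the same residue at $\q$ and at $\q'$, and this residue lies in $\kappa(\p)$. Hence
\begin{equation}\label{obstruction}
w(J_mt^m)\ge m\gamma'\quad\mbox{for all }m.
\end{equation}
Fix $x\in m_R^{c_0}\setminus\p$, so that $\gamma'+w(x)\ge0$. Let $P$ index the factor to which $\q$ belongs, and work in this factor. Choose $e\ge1$ and $f\in S_e$ with $w(f)=e(\gamma'-\beta)$, where $\beta>0$. Choose a homogeneous $\zeta\in B$ with $\ord_\q\zeta=1$. For nonzero homogeneous $s\in S$ put
$$
\nu(s)=(\nu_1(s),\nu_2(s))=\big(\ord_\q s,\ w(s/\zeta^{\ord_\q s})\big).
$$
With the lexicographic order, $\nu$ is a valuation on homogeneous elements. As before, put $n=mk$ and $N_n=\overline{J_m^k\tilde R}\,t^n$.

We first bound the values of $N_n$. Let $\tau$ be as in the definition of $w$, and let $z=\zeta/\tau^{\deg\zeta}$. The valuation ring $V$ of $w$ is a discrete valuation ring essentially of finite type over $R$. Indeed, take a normal finite type $R$-subalgebra of $V$ with quotient field $K(\q)$ which contains lifts of a residue transcendence basis. The center of $w$ on it has height one, by the dimension formula.

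Adjoin lifts of generators of this subalgebra to $B[1/\tau]_0$ and localize. We obtain a Noetherian subring $O$ of the local ring of $\Proj B$ at $\q$, whose image in $K(\q)$ is $V$. Let $\fr$ be the kernel of $O\to V$. Then $O_\fr$ is that local ring, so $b\fr\subset zO$ for some $b\in O\setminus\fr$.

Let $\fb\subset O$ be the ideal of elements whose residues have value at least $m(\gamma'+w(x))$. By (\ref{swanson}) and (\ref{obstruction}), $x^mJ_mt^m/\tau^m\subset\fb$. We have $\fb=yO+\fr$ for some $y\notin\fr$, so $\fb^k\cap\fr=\fr\fb^{k-1}$. By induction, an element of $\fb^k$ of order $j\le k$ at $\q$ is multiplied into $\fb^{k-j}$ by $(b/z)^j$. Thus if $s\in J_m^k\tilde Rt^n$ has $\nu_1(s)=j\le k$, then
$$
jw(b)+nw(x)+\nu_2(s)\ge(k-j)m(\gamma'+w(x)).
$$
So $\nu_2(s)\ge n\gamma'-C_1jm$, where $C_1=w(x)+w(b)$. For fixed $m$, a single nonzero element of $\tilde R$ multiplies $N_n$ into $J_m^k\tilde Rt^n$ for all $k$. Therefore, for $k\gg0$,
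\begin{equation}\label{values}
\nu_2(s)\ge n\gamma'-C_1m\nu_1(s)-C_m\quad\mbox{if }s\in N_n\mbox{ and }\nu_1(s)\le k/2,
\end{equation}
with $C_m$ independent of $k$.

We now construct many elements of $S_n$ which violate (\ref{values}). Choose homogeneous $u_0,\ldots,u_{d-2}\in B\setminus\q$, of equal degree and equal value, such that the $u_l/u_0$ with $l\ge1$ have algebraically independent images over $R/m_R$ in the residue field of $V$. Let $C_2=\deg\zeta+\deg u_0$. For $0<\eta<1/2$ with $C_2\eta<1$, consider the elements
$$
s=f^{\lfloor(1-C_2\eta)n/e\rfloor}\,\zeta^jx^iu_0^{n_0}\cdots u_{d-2}^{n_{d-2}}\,\tau^{r}\in S_n,
$$
where $0\le j\le\eta k$, $0\le i\le\eta n$, $\sum n_l=\lfloor\eta n\rfloor$, and $r\ge0$ is determined by the degree. They satisfy
$$
\nu_1(s)=j\quad\mbox{and}\quad\nu_2(s)\le n(\gamma'-\beta)+C_3(\eta n+1),
$$
with $C_3$ independent of $\eta$, $m$ and $k$. Fix $\eta$ so small that $(C_1+C_3)\eta<\beta$. By (\ref{values}), when $k\gg0$ none of these values is taken on $N_n$.

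Different pairs $(j,i)$ give different values. For a fixed pair, the elements $s$ have a common value, and they are linearly independent over $R/m_R$ modulo elements of larger value. Filtering $S_n/N_n$ by $\nu$, we conclude that
$$
\ell_R(S_n/N_n)\ge\eta k\cdot\eta n\cdot\frac{(\eta n)^{d-2}}{(d-2)!}
$$
for $k\gg0$. Hence $\Delta_P(\mathcal J,m)\ge d(d-1)\eta^dm^{d-1}$.
\end{proof}

\section{The rate of convergence of Amao multiplicities}\label{SecRate}

It remains to express the error in (\ref{limit}) through the numbers $\Delta_P$.

\begin{lemma}\label{conductor}
Let $A$ be a complete local domain of dimension $d\ge1$ with normalization $A'$. Let $0\ne K\subset L$ be ideals of $A$ with $L/K$ of finite length. Then
\begin{align*}
\ell_A\big(\overline{L^kA'}/\overline{K^kA'}\big)&=\ell_A(L^k/K^k)+O(k^{d-1}),\\
\ell_A\big((\overline{K^kA'})^{\sat}/\overline{K^kA'}\big)&=\ell_A((K^k)^{\sat}/K^k)+O(k^{d-1}).
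\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal K=A[Kt]$ and let $\mathcal K'$ be its normalization. By finiteness of normalization, there is $0\ne b\in A$ with $b\overline{K^kA'}\subset K^k$ and $b\overline{L^kA'}\subset L^k$ for all $k\ge0$. In each line, inclusion maps the module on the right to the module on the left, and multiplication by $b$ gives a map in the other direction. The two kernels embed in $H^0_{m_A}(\mathcal K'/\mathcal K)_k$ and $H^0_{m_A}(\mathcal K/b\mathcal K')_k$ respectively. These have length $O(k^{d-1})$ by (\ref{count}).
\end{proof}

Theorems 1.1 and 1.2 \cite{C2} state that the limsup defining $\epsilon(I)$ is a limit and that
\begin{equation}\label{assoc}
\epsilon(I)=\sum_{\dim R/P=d}\ell_{R_P}(R_P)\,\epsilon(I(R/P)).
\end{equation}
The corresponding formula
$$
a(K,L)=\sum_{\dim R/P=d}\ell_{R_P}(R_P)\,a(K(R/P),L(R/P))
$$
is due to Kirby and Rees; it is recalled in Section 2 of \cite{C2}. Put
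$$
\delta_m=\epsilon(I)m^d-a(I^m,J_m).
$$

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $R$ is complete. A prime $P$ with $\dim R/P=d$ which contains $I$ also contains $J_m$, so it contributes nothing to $\epsilon(I)$ or to $a(I^m,J_m)$. The two formulas above and Lemma \ref{conductor} give
$$
\delta_m=\sum_{P\in\mathcal P}\ell_{R_P}(R_P)\,\Delta_P(\mathcal J,m)\ge0.
$$
By Theorems \ref{approx} and \ref{upper}, $\delta_m=O(m^{d-1})$ always, and $\delta_m=O(m^{d-2})$ if $I$ is balanced. If $I$ is not balanced, then $\delta_m\ge cm^{d-1}$ by Theorem \ref{lower}. Now divide by $m^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $I$ is a monomial ideal, then each $S_n$ is generated by monomials, and each of these has a power in $\bigoplus J_mt^m$. So $\gamma(w)=\inf_m w(J_mt^m)/m$, which depends only on the restriction of $w$ to $K(\p)$. Thus $I$ is balanced.

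If $R$ is excellent, normality of the blowup outside the closed fiber passes to $\widehat R$. Each horizontal prime $\q$ is then the only prime over its contraction $\p$, and $K(\q)=K(\p)$. So $I$ is balanced. In the last case of the corollary, the blowup is regular outside the closed fiber and $(P^m)^{\sat}=P^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
By excellence, completion preserves normality and commutes with integral closure of ideals. So we may assume that $R$ is complete and $I\ne0$. Then $\mathcal P$ consists of the zero ideal, and Lemma \ref{conductor} gives
$$
\epsilon(I)m^d-a\big(\overline{I^m},(\overline{I^m})^{\sat}\big)=\Delta_{(0)}(\mathcal S,m).
$$
This is $O(m^{d-2})$ by Proposition \ref{normal}(1) and Theorem \ref{upper}.
\end{proof}

\section{Examples}\label{SecEx}

Since $(J_m^k)^{\sat}=J_{mk}$, we have
\begin{equation}\label{delta}
\delta_m=\lim_{k\to\infty}\frac{\ell_R(J_{mk}/J_m^k)}{k^d/d!}=\epsilon(J_m).
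\end{equation}
The error in (\ref{limit}) is $\delta_m/m^d$. Let $\mathbb F$ be a field.

\begin{example}
\emph{Both rates occur when $d=2$.} For $I=(x,u)$ in $\mathbb F[[x,u,v]]/(uv)$ we have $J_m=(x^m,u)$. By (\ref{assoc}) and (\ref{delta}), $\delta_m=m$.

For $I=(x,z)$ in $\mathbb F[[x,y,z]]/(xy-z^2)$ we have $I^2=xm_R$, so $\epsilon(I)=1/2$. This ideal is balanced, and $J_{2r+1}=x^rI$. Thus $\delta_m=1/2$ for odd $m$.
\end{example}

\begin{example}
\emph{The rate $1/m$ occurs in a regular ring of any dimension $d\ge3$.} Let $R=\mathbb F[[x,y,z,x_4,\ldots,x_d]]$ and
$$
I=(xy,\ zx^2+y^3,\ x^3,\ x_4,\ldots,x_d)\subset I_0=(x^2,xy,y^3,x_4,\ldots,x_d).
$$
The elements $zx^2$ and $y^3$ are the roots of $Z^2-(zx^2+y^3)Z+zy(xy)^2$. So $I$ is a reduction of $I_0$ on the punctured spectrum, and $S_n=\overline{I_0^n}\,t^n$.

The Rees valuations of $I_0$ are monomial, and give $(x,y,z,x_i)$ the weights $(1,1,0,2)$ and $(2,1,0,3)$. They define horizontal primes $\q$ and $\q'$ of height one. Put $\lambda=(zx^2+y^3)/xy$ and $\lambda_i=x_i/xy$. The residue of $\lambda$ is $zx/y$ at $\q$ and $y^2/x$ at $\q'$, and the residue of $x^3/xy$ is zero at both. Hence $\q$ and $\q'$ have the same contraction $\p$, and
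$$
K(\q)=K(\p)=K(\q')=\mathbb F((z))(\lambda,\lambda_4,\ldots,\lambda_d).
$$
The Gauss extension of the $z$-adic valuation to this field gives divisorial valuations $w$ at $\q$ and $w'$ at $\q'$, with $\tau=xyt$. We have $w(x^2t)=w(\lambda/z)=-1$, while $w'(I_0t)=0$. Thus $\gamma(w)\le-1<0=\gamma(w')$, and $I$ is not balanced.
\end{example}

\begin{example}
\emph{The exponent $2$ is optimal in a regular ring of any dimension $d\ge3$.} Let $R=\mathbb F[[x,y,z_1,\ldots,z_{d-2}]]$ and $\mathfrak z=(z_1,\ldots,z_{d-2})$. Put
$$
I_1=(x,\mathfrak z)(x,\mathfrak z^2),\qquad I_2=(y,\mathfrak z^2),\qquad I=I_1\cap I_2.
$$
The monomial ideal $I$ is balanced, and $J_n=I_1^n\cap I_2^n$. A monomial $x^ay^bz^{\mathbf c}$ with $|\mathbf c|=c$ lies in $J_n$ exactly when
$$
a+c\ge2n,\qquad\alpha:=2a+c-3n\ge0,\qquad\beta:=2b+c-2n\ge0.
$$
Let $m$ be odd. On the monomials of $J_m$ the number $\alpha+\beta$ is odd, hence at least $1$. So with $n=mk$, all monomials of $J_m^k$ have $\alpha+\beta\ge k$.

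If $n\le c\le2n$, the first of the three inequalities follows from the second. For each such $\mathbf c$ there are $k^2/8+O(k)$ pairs $(a,b)$ with $\alpha,\beta\ge0$ and $\alpha+\beta<k$. The number of such $\mathbf c$ is at least a positive constant times $n^{d-2}$. By (\ref{delta}), there is $c'>0$ with $\delta_m\ge c'm^{d-2}$ for all odd $m$.
\end{example}

\begin{example}
\emph{The sequence $\delta_m/m^{d-1}$ need not converge.} We use the effect of Frobenius on the relations among $x^m$, $y^m$ and $(x+y)^m$, which is familiar from the work of Han and Monsky \cite{HaM}. Let $A=\mathbb F_2[[x,y]]$, with maximal ideal $\n$, and put
$$
(g_1,g_2,g_3)=(x,y,x+y),\qquad(l_1,l_2,l_3)=(u,v,u+v),\qquad\fa_i=(g_i)+\n^2.
$$
Let $R=A[[u,v]]/(l_1l_2l_3)$ and $I=\bigcap_i(\fa_i,l_i)$. Then $d=3$ and $J_m=\bigcap_i(\fa_i^m,l_i)$. We show that, for $e\ge1$,
$$
\delta_m=3m^2\ \mbox{ if }m=2^e,\qquad
\delta_m\ge\Big(3+\frac1{24}\Big)m^2\ \mbox{ if }m=3\cdot2^e.
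$$

Write $R/l_iR=A[[z]]$, where $z$ is the common image of the other two $l_j$. This identifies $R$ with the triples of power series whose constant terms agree and whose coefficients of $z$ have sum zero. Let $J$ be the image of $J_m$ in $R/l_1R$, and put $\fa=\fa_1$. Then
$$
J=(W_0,\,zW_1,\,z^2\fa^m),\qquad W_0=\bigcap_i\fa_i^m,\qquad W_1=\fa^m\cap(\fa_2^m+\fa_3^m).
$$
By symmetry, (\ref{assoc}) and (\ref{delta}), we have $\delta_m=3\epsilon(J)$. Put $K=(W_0,z\fa^m)$. Both $J^k$ and $K^k$ have saturation $\fa^{mk}A[[z]]$, so $\epsilon(J)=\epsilon(K)+a(J,K)$.

A form of degree $r<2m$ lies in $\fa_i^m$ exactly when it is divisible by $g_i^{2m-r}$. For even $m$ it follows that $W_0=\fc^{m/2}$, where $\fc=(g_1g_2g_3)+\n^4$. The ideals $\fc$ and $\fa$ have multiplicities $12$ and $2$, and mixed multiplicity $4$. So $\ell_A(A/\fc^r\fa^s)=6r^2+4rs+s^2+O(r+s)$. The coefficient of $z^j$ in $K^k$ is $W_0^{k-j}\fa^{mj}$ for $j\le k$. Therefore
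$$
\epsilon(K)=6m^2\int_0^1\Big(\frac32(1-s)^2+2s(1-s)+s^2-1\Big)ds=m^2.
$$

If $m=2^e$, then $W_1$ contains $g_1^m=g_2^m+g_3^m$ and $\n^{2m}$, so it is a reduction of $\fa^m$. Then $J$ is a reduction of $K$, and $a(J,K)=0$ by Lemma \ref{conductor}. Thus $\delta_m=3m^2$.

Let $m=3\cdot2^e$. The three cubes $g_i^3$ are linearly independent. By flatness of Frobenius, every nonzero homogeneous relation among the $g_i^m$ has total degree at least $4m/3$. A nonzero form of degree $r<2m$ in $W_1$ has $r\ge m$, and gives a relation of degree $r$ among the $g_i^{2m-r}$. Multiplying by $(g_1g_2g_3)^{r-m}$ gives a relation of degree $4r-3m$ among the $g_i^m$. Hence $W_1$ has order at least $13m/12$.

The ideal $W_0$ has order $3m/2$. It follows that the coefficient of $z^j$ in $J^k$ has order at least $mk+(2k-j)m/12$. For $k\le j\le2k$, the coefficient of $z^j$ in $K^k$ is $\fa^{mk}$, which has dimension $2i+1$ in degree $mk+i$ for $0\le i\le mk$. So
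$$
\ell(K^k/J^k)\ge\sum_{j=k}^{2k}\Big(\frac{(2k-j)m}{12}\Big)^2,
$$
and $a(J,K)\ge m^2/72$. Thus $\delta_m\ge(3+\frac1{24})m^2$.
\end{example}

\begin{thebibliography}{BDPP}

\bibitem[Am]{Am} J. O. Amao, On a certain Hilbert polynomial, J. London Math. Soc. (2) 14 (1976), 13--20.

\bibitem[An]{An} Y. Andr\'e, Weak functoriality of Cohen--Macaulay algebras, J. Amer. Math. Soc. 33 (2020), 363--380.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[C1]{C1} S. D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014), 55--113.

\bibitem[C2]{C2} S. D. Cutkosky, Limits of Amao multiplicities and epsilon multiplicity, arXiv:2608.12238.

\bibitem[CHST]{CHST} S. D. Cutkosky, H. T. H\`a, H. Srinivasan and E. Theodorescu, Asymptotic behavior of the length of local cohomology, Canad. J. Math. 57 (2005), 1178--1192.

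\bibitem[CL]{CL} S. D. Cutkosky and S. Landsittel, Epsilon multiplicity is a limit of Amao multiplicities, arXiv:2404.08769.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. 125 (2003), 409--440.

\bibitem[GO]{GO} O. Gabber and F. Orgogozo, Sur la $p$-dimension des corps, Invent. Math. 174 (2008), 47--80.

\bibitem[HaM]{HaM} C. Han and P. Monsky, Some surprising Hilbert--Kunz functions, Math. Z. 214 (1993), 119--135.

\bibitem[HeM]{HeM} R. Heitmann and L. Ma, Big Cohen--Macaulay algebras and the vanishing conjecture for maps of Tor in mixed characteristic, Algebra Number Theory 12 (2018), 1659--1674.

\bibitem[Ho]{Ho} M. Hochster, Solid closure, Contemp. Math. 159 (1994), 103--172.

\bibitem[HH]{HH} M. Hochster and C. Huneke, Applications of the existence of big Cohen--Macaulay algebras, Adv. Math. 113 (1995), 45--117.

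\bibitem[Hu]{Hu} C. Huneke, Uniform bounds in Noetherian rings, Invent. Math. 107 (1992), 203--223.

\bibitem[L]{L} S. Landsittel, Some formulas for epsilon multiplicity in local rings, arXiv:2502.10895.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 783--835.

\bibitem[MS]{MS} L. Ma and K. Schwede, Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras, Duke Math. J. 170 (2021), 2815--2890.

\bibitem[M]{M} M. Musta\c{t}\u{a}, On multiplicities of graded sequences of ideals, J. Algebra 256 (2002), 229--249.

\bibitem[Sa]{Sa} P. Sarkar, Epsilon multiplicity, multiplicity=volume formula and analytic spread of family of ideals, arXiv:2605.03814.

\bibitem[Sw]{Sw} I. Swanson, Powers of ideals: primary decompositions, Artin--Rees lemma and regularity, Math. Ann. 307 (1997), 299--313.

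\bibitem[UV]{UV} B. Ulrich and J. Validashti, Numerical criteria for integral dependence, Math. Proc. Cambridge Philos. Soc. 151 (2011), 95--102.

\end{thebibliography}

\end{document}
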